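# Framed loops and the Grassmannian: a proof in one chart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Needham proved that the space of similarity classes of relatively framed loops in $\mathbb R^3$ is a Kähler manifold whose two components are open subsets of complex Grassmannians. We give a short, complete proof. One explicit product chart straightens the closure condition and the group action at the same time. It replaces the implicit function theorem, the Stiefel manifolds, the construction of quotient manifolds and the appeal to Kähler reduction. We also give a short proof of Needham's theorem that the Millson–Zombro space is a symplectic reduction of this space.

## 1. The theorem

Identify $\mathbb R^3$ with the imaginary quaternions, and the row vector $(\phi,\psi)\in\mathbb C^2$ with the quaternion $\phi+\psi j$.

**Framed loops.** Let $\mathcal N$ be the set of pairs $(\gamma,V)$ of smooth maps $\mathbb R\to\mathbb R^3$ such that $\gamma$ is an immersion with $\gamma(0)=0$, $V$ is a unit normal field, and $\gamma'$ and $V$ have period 2. Put
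$$r=|\gamma'|,\qquad T=\gamma'/r,\qquad W=T\times V.$$
The speed $r$ and the frame $R=(T,V,W)$ identify $\mathcal N$ with the Fréchet manifold of smooth loops in $\mathbb R^+\times SO(3)$.

The *framed loops* form the subset $\mathcal C\subset\mathcal N$ where $\gamma(2)=0$. The group $K=\mathbb R^+\times SO(3)\times S^1$ acts by scaling $\gamma$, rotating $(\gamma,V)$, and turning $V$ about $T$ through a constant angle. The moduli space is
$$\mathcal M=\mathcal C/K.$$
It has at most one manifold structure for which $\mathcal C\to\mathcal M$ is smooth and has smooth local sections. We call this the *quotient structure*. Its existence is part of the theorem.

**Planes.** Let
$$E_\pm=\{f\in C^\infty(\mathbb R,\mathbb C): f(t+2)=\pm f(t)\},$$
with the $L^2$ product on $[0,2]$. Let $\mathrm{Gr}^\circ_\pm$ be the set of complex 2-planes in $E_\pm$ whose elements have no common zero. For a nowhere-zero $q=(\phi,\psi)\in E_\pm^2$, the *frame-Hopf map* is
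$$H(q)=\Big(\int_0^t\bar q\,i\,q\,,\ \ q^{-1}j\,q\Big)\in\mathcal N.$$

**Theorem 1** (Needham [N1, Theorem 3.15 and §2.2]).

**(a)** *$\mathcal C$ is a submanifold of $\mathcal N$ of codimension 3, and $\mathcal M$ has a quotient structure. Sending the plane with orthonormal basis $q$ to the class of $H(q)$ is a well-defined diffeomorphism*
$$\mathrm{Gr}^\circ_+\sqcup\mathrm{Gr}^\circ_-\longrightarrow\mathcal M.$$

**(b)** *The standard complex structure and $L^2$ metric of the Grassmannians make $\mathcal M$ a Kähler manifold.*

**(c)** *The images $\mathcal M_\pm$ of $\mathrm{Gr}^\circ_\pm$ are the path components of $\mathcal M$. An embedded framed loop lies in $\mathcal M_+$ if its self-linking number is odd, and in $\mathcal M_-$ if it is even.*

As in [N1], a Kähler manifold is a complex Fréchet manifold with a smooth positive definite Hermitian metric $h$ such that $\omega=-\operatorname{Im}h$ is closed. The self-linking number is the linking number of $\gamma$ with a small push-off along $V$.

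### Previous work

Hausmann and Knutson [HK] discovered that the Hopf map turns closed polygons into orthonormal pairs. Howard, Manon and Millson [HMM] treated framed polygons, and Younes, Michor, Shah and Mumford [YMSM] treated smooth plane curves. The only proof of Theorem 1 that I know is Needham's. His later accounts [N2, N3] follow the same route.

### What is new

The theorem is a statement about $H$, so we keep the elementary algebra of $H$ from [HK, N1]. It is reproved in §2.1. The simplification is in the remaining steps.

| Step | In [N1, N2] | Here |
|---|---|---|
| $\mathcal C$ is a manifold | Hamilton's implicit function theorem | read off from the chart (2) |
| The Stiefel manifolds double-cover $\mathcal C/\mathbb R^+$ | an intermediate step, with its own manifold structures | not needed |
| The quotients are diffeomorphic manifolds | quotients by Lie groups on both sides | read off from the same chart |
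| $d\omega=0$ | infinite-dimensional Kähler reduction | in the chart, $\omega$ is a pullback of a constant form |
| There are exactly two components | an argument of Whitney–Graustein type | any two functions lie in a common plane |

Several of these steps are only indicated in [N1]. All are proved here.

The matrix normalization in the chart is the familiar polar decomposition [AMS, E]. Freidel and Livine used it to close polyhedra; see [L, §II.C]. What is new is its use as a product chart on the space $\mathcal N$ of *unclosed* curves, which reduces (a) to an inclusion of groups of $2\times2$ matrices.

Apart from calculus and linear algebra, the proof uses three textbook facts:

- the double cover $S^3\to SO(3)$;
- a smooth curve cannot fill a 2-sphere;
- crossing changes unknot every knot.

The last two are needed only for (c). Section 3, which is not needed for Theorem 1, gives short proofs of Needham's metric formula and reduction theorem.

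## 2. Proof of Theorem 1

Write $E$ for either of $E_\pm$. For $p,q\in E^2$, let $p^*q$ be the $2\times2$ matrix with entries
$$(p^*q)_{mn}=\int_0^2\overline{p_m}\,q_n\,dt.$$
Then $(pA)^*(qB)=A^*(p^*q)B$ for constant matrices $A,B$. The pair $q$ is orthonormal if and only if $q^*q=I$, and the $L^2$ product on $E^2$ is $\langle p,q\rangle=\operatorname{tr}(q^*p)$. Let
$$CU(2)=\{A\in GL_2(\mathbb C):A^*A\text{ is scalar}\}=\mathbb R^+\cdot U(2).$$

The maps between function spaces below are built from pointwise smooth operations, integrals and smooth functions of matrices. They are therefore smooth, and indeed tame in the sense of [Ham].

### 2.1. Three properties of $H$

**(H1)** *$H$ is a local diffeomorphism from the nowhere-zero elements of $E_+^2\sqcup E_-^2$ onto $\mathcal N$, with fibres $\{\pm q\}$.*

The speed of $H(q)$ is $|q|^2$ and its frame is $(q^{-1}iq,\,q^{-1}jq,\,q^{-1}kq)$. Pointwise this is the double cover $\mathbb H\setminus0\to\mathbb R^+\times SO(3)$. So each element of $\mathcal N$ has exactly two lifts $\pm q$. Since $q(t+2)$ is also a lift, it is $q(t)$ or $-q(t)$. If $H(q_0)$ has frame $R_0$, a local inverse near it is
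$$(r,R)\mapsto\sqrt r\;\nu(R_0^{-1}R)\,q_0/|q_0|,$$
where $\nu$ is the local inverse of $S^3\to SO(3)$ with $\nu(I)=1$.

**(H2)** *$H(q)\in\mathcal C$ if and only if $q^*q$ is scalar.*

Integrate the identity $\bar q\,i\,q=\big(|\phi|^2-|\psi|^2,\ 2\operatorname{Im}\phi\bar\psi,\ 2\operatorname{Re}\phi\bar\psi\big)$ over $[0,2]$.

**(H3)** *The $K$-orbit of $H(q)$ is $\{H(qA):A\in CU(2)\}$.*

The elements of $CU(2)$ are the nonzero matrices $A=e^{i\theta}\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix}$. In quaternions, $qA=e^{i\theta}qa$ with $a=\alpha+\beta j$. If $H(q)=(\gamma,V)$, then
$$H(e^{i\theta}qa)=\big(\bar a\gamma a,\ a^{-1}(V\cos2\theta-W\sin2\theta)\,a\big).$$
This is the general combination of a scaling, a rotation and a constant turn.

### 2.2. The chart: proof of (a)

Fix a plane $P\in\mathrm{Gr}^\circ_\pm$ with orthonormal basis $e$, and let $D=\{u\in E^2:e^*u=0\}$. The standard chart of the Grassmannian centred at $P$ is $u\mapsto\operatorname{span}(e+u)$, $u\in D$. It covers the planes $\operatorname{span}q$ for which $e^*q$ is invertible, and the coordinate of such a plane is
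$$u(q)=q\,(e^*q)^{-1}-e.\tag{1}$$
By (1), the transition maps are holomorphic. The set $\mathrm{Gr}^\circ_\pm$ corresponds to the open set $U\subset D$ where $e+u$ is nowhere zero.

Since $(e+u)^*(e+u)=I+u^*u$, the plane with coordinate $u$ has the orthonormal basis
$$\sigma(u)=(e+u)(I+u^*u)^{-1/2}.$$
Each basis $q$ of that plane is uniquely of the form $\sigma(u)A$ with $A\in GL_2(\mathbb C)$. We recover $u$ from (1), and then $A=\sigma(u)^*q$. So $(u,A)\mapsto\sigma(u)A$ is a diffeomorphism from $U\times GL_2(\mathbb C)$ onto the open set of nowhere-zero $q$ with $e^*q$ invertible. By (H1),
$$\boxed{\ \Theta:\ U\times\big(GL_2(\mathbb C)/{\pm I}\big)\longrightarrow\mathcal N,\qquad\Theta(u,A)=H(\sigma(u)A)\ }\tag{2}$$
is a diffeomorphism onto an open set.

For $q=\sigma(u)A$ we have $q^*q=A^*A$, which does not involve $u$. So (H2) and (H3) say that, in this chart,
$$\mathcal C\ \text{ is }\ U\times\big(CU(2)/{\pm I}\big),\qquad\text{and its $K$-orbits are the sets }\ \{u\}\times\big(CU(2)/{\pm I}\big).$$

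By (H2), the lifts $\pm q$ of any framed loop span a plane. This defines a map
$$\pi:\mathcal C\to\mathrm{Gr}^\circ_+\sqcup\mathrm{Gr}^\circ_-,\qquad\pi(H(q))=\operatorname{span}q.$$
The chart (2) contains every framed loop whose plane has its coordinate in $U$, and in the chart $\pi$ is the projection $(u,A)\mapsto u$.

As $P$ varies, these charts cover $\mathcal C$. Hence $\mathcal C$ is a submanifold of codimension $\dim GL_2(\mathbb C)-\dim CU(2)=8-5=3$, and $\pi$ is a smooth fibre bundle whose fibres are the $K$-orbits. Its base is therefore $\mathcal M$ with the quotient structure. The class corresponding to a plane with orthonormal basis $q$ is that of $H(q)$. This proves (a). ∎

### 2.3. The Kähler form: proof of (b)

The $L^2$ metric $h$ at $P$ is the product $\langle\,,\rangle$ on $D$, in the chart centred at $P$. It is Hermitian and positive definite. It does not depend on $e$, because replacing $e$ by $eB$ with $B$ unitary replaces $u$ by $uB$.

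Let $X,Y$ be the velocities of two paths of orthonormal pairs through $e$. By (1), their spans have velocities $X^\perp=X-e(e^*X)$ and $Y^\perp=Y-e(e^*Y)$. Thus
$$h(X^\perp,Y^\perp)=\langle X,Y\rangle-\operatorname{tr}\big((e^*Y)^*(e^*X)\big).\tag{3}$$
Differentiating $q^*q=I$ shows that $e^*X$ and $e^*Y$ are skew-Hermitian. So the trace in (3) is real, and
$$\omega(X^\perp,Y^\perp)=-\operatorname{Im}\langle X,Y\rangle.\tag{4}$$

These formulas hold at every orthonormal pair. Apply them at $\sigma(u)$, with $X,Y$ directional derivatives of $\sigma$. Then (3) shows that $h$ is smooth in $u$. Formula (4) shows that $\omega$ is the pullback by $\sigma$ of the constant form $-\operatorname{Im}\langle\,,\rangle$ on $E^2$. Hence $d\omega=0$. ∎

### 2.4. The components: proof of (c)

Every plane $\operatorname{span}(\phi,\psi)\in\mathrm{Gr}^\circ_\pm$ contains a function with no zeros. Indeed, the smooth curve $[\phi(t):\psi(t)]$ misses some point $[a:b]\in\mathbb{CP}^1$, and then $b\phi-a\psi$ never vanishes.

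If $f\in E$ has no zeros, all planes containing $f$ lie in $\mathrm{Gr}^\circ_\pm$. They form a path-connected set, the image of $E\setminus\mathbb Cf$ under $g\mapsto\operatorname{span}(f,g)$. Now let $P_1,P_2\in\mathrm{Gr}^\circ_\pm$ contain zero-free functions $f_1,f_2$. A plane containing both $f_1$ and $f_2$ can be joined to both $P_1$ and $P_2$. So $\mathrm{Gr}^\circ_\pm$ is path-connected, and by (a) the sets $\mathcal M_\pm$ are the components.

It remains to match the signs with the linking numbers. View an embedded framed loop as a thin ribbon. An isotopy preserves its self-linking number, and passing one strand of the ribbon through another changes that number by $\pm2$. Both moves are paths in $\mathcal M$. Since they unknot every knot, we may assume that $\gamma$ is the round circle given by $q_0(t)=e^{k\pi t/2}$.

The framing $e^{-k\pi t}j$ of $H(q_0)$ lies in the plane of the circle, so its self-linking number is 0. Every framing of the circle is homotopic to the one given by $q_n=e^{in\pi t/2}q_0$ for some $n\in\mathbb Z$, which adds $|n|$ full turns. This framing has self-linking number $\pm n$, and
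$$q_n(t+2)=(-1)^{n+1}q_n(t).$$
So the sign is $+$ exactly when the self-linking number is odd. This completes the proof of Theorem 1. ∎

## 3. The elastic metric and the Millson–Zombro space

Represent points of $\mathcal M$ by loops of length 2. The length of $H(q)$ is $\operatorname{tr}(q^*q)$, so by (H2) these are the loops with orthonormal lifts.

### 3.1. The structure in terms of curves

Write a variation of $q$ as $X=\frac12\xi q$, where $\xi=\xi_0+\xi_1i+\xi_2j+\xi_3k$ is a function of $t$. For imaginary $x$, the variation of $q^{-1}xq$ is $\frac12q^{-1}(x\xi-\xi x)q$. Hence
$$\delta r=r\xi_0,\qquad\delta T=\xi_2W-\xi_3V,\qquad\tau:=\delta V\cdot W=-\xi_1.$$
The Hermitian product of $X(t),Y(t)\in\mathbb C^2$ is the complex part of the quaternion $X\bar Y$. For $Y=\frac12\eta q$ we have $X\bar Y=\frac r4\xi\bar\eta$, so
$$\langle X,Y\rangle=\frac14\int_0^2\big[(\xi_0+i\xi_1)(\eta_0-i\eta_1)+(\xi_2+i\xi_3)(\eta_2-i\eta_3)\big]\,r\,dt.$$

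Taking $Y=X$ and writing $ds=r\,dt$ gives
$$\langle X,X\rangle=\frac14\int\Big(\Big|\frac{d}{ds}\delta\gamma\Big|^2+\tau^2\Big)\,ds.$$
This is Needham's elastic metric ([N1, Proposition 3.16], proved in [N3]). By §2.3, the metric on $\mathcal M$ is obtained from it by minimizing over infinitesimal rotations and constant turns.

Taking imaginary parts and using (4) gives, for two variations $\delta_1,\delta_2$,
$$\omega(\delta_1,\delta_2)=\frac14\int_0^2\Big(r\det(T,\delta_1T,\delta_2T)+\tau_1\,\delta_2r-\tau_2\,\delta_1r\Big)\,dt.\tag{5}$$

### 3.2. The reduction

Let $\mathcal I$ be the space of smooth unit-speed loops $\mathbb R/2\mathbb Z\to\mathbb R^3$ modulo orientation-preserving rigid motions. Millson and Zombro [MZ] show that $\mathcal I$, with its quotient structure, is a Fréchet manifold. Up to a constant, their Kähler form is
$$\Omega=\int_0^2\det(T,\delta_1T,\delta_2T)\,dt.$$
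We use their work only to define $(\mathcal I,\Omega)$.

The group $G=C^\infty(\mathbb R/2\mathbb Z,S^1)/S^1$ acts on $\mathcal M_\pm$ by $P\mapsto\lambda P$. This twists the framing and fixes the curve. The Lie algebra of $G$ consists of the real periodic functions $\alpha$ modulo constants.

**Theorem 2** (Needham [N1, Theorem 4.7]). *The action of $G$ on either component $\mathcal M_\pm$ is Hamiltonian, with moment map*
$$\mu(\alpha)=\tfrac12\int_0^2\alpha\,(r-1)\,dt.$$
*The level set $\mu^{-1}(0)$ is a submanifold. Forgetting the framing makes it a principal $G$-bundle over $\mathcal I$, and on it $\omega$ is the pullback of $\Omega/4$.*

The proof in [N1] uses a second application of the implicit function theorem, framings of constant twist, and a space of anti-framed loops. We again use a product chart instead.

*Proof.* Multiplication by $\lambda$ is unitary and fixes $r$, so it preserves $\omega$ and $\mu$. The variation $\delta_\alpha q=i\alpha q$ has $\delta r=0$, $\delta T=0$ and $\tau=-2\alpha$. So (5) gives
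$$\omega(\delta,\delta_\alpha)=\tfrac12\int_0^2\alpha\,\delta r\,dt=\delta\big(\mu(\alpha)\big),$$
and $\mu$ is a moment map. Its zero set is $\{r\equiv1\}$, where (5) becomes $\Omega/4$. It remains to prove the submanifold and bundle statements.

Fix $x_0\in\mathcal I$. The curve is closed, so its tangents at $0$ and at some $t_0$ are linearly independent. Each $x$ in a neighbourhood $O$ of $x_0$ has a unique based representative $\gamma_x$ for which Gram–Schmidt turns these two tangents into $(i,j)$. The rotation that puts a loop in this position depends smoothly on the loop, so $\gamma_x$ is smooth in $x$.

Choose a vector $a$ parallel to no tangent of $\gamma_{x_0}$. After shrinking $O$, the fields $a\times\gamma_x'/|a\times\gamma_x'|$ frame the loops $\gamma_x$, and by (H1) these framed loops have lifts $q_x$ that are smooth in $x$. Multiplying by $e^{i\pi t/2}$ if necessary, we may assume that the $q_x$ belong to the chosen component.

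Let $S$ be the set of positive periodic functions $r$ with $\int_0^2r\,dt=2$. It is open in an affine hyperplane. Put
$$s_r(t)=\int_0^tr,\qquad q_{x,r}=\sqrt r\;(q_x\circ s_r).$$
The base curve of $H(q_{x,r})$ is $\gamma_x\circ s_r$. We claim that
$$O\times S\times G\to\mathcal M_\pm,\qquad(x,r,[\lambda])\mapsto[H(\lambda q_{x,r})]$$
is a diffeomorphism onto the open set of classes whose arclength reparametrization lies in $O$.

To invert it, take a length-2 representative $(\gamma,V)$, and set $r=|\gamma'|$ and $x=[\gamma\circ s_r^{-1}]$. Rotate so that $\gamma=\gamma_x\circ s_r$. The class now determines the lift $q$ up to a constant phase. Since $q$ and $q_{x,r}$ give the same $r$ and $T$, the periodic function $\lambda=q\,q_{x,r}^{-1}$ has norm 1 and commutes with $i$. So it is a loop in $S^1$, and $[\lambda]\in G$ is determined. Both directions are smooth, because composition, and inversion of circle diffeomorphisms, are smooth [Ham].

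In this chart $\mu^{-1}(0)$ is $O\times\{1\}\times G$, the group acts on the last factor, and forgetting the framing is the projection to $O$. ∎
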